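# On the Acyclic Orientation Game: Near-Optimal Algorithms for Every Graph and Tight Bounds for Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the acyclic orientation game, a known graph $G$ on $n$ vertices carries a hidden acyclic orientation, which must be determined by querying as few edges as possible. This is sorting with forbidden comparisons, without any promise that the keys can be fully sorted.

An edge is *essential* if flipping it keeps the orientation acyclic. Let $h(G)$ be the largest number of essential edges in an acyclic orientation of $G$. Every algorithm needs $h(G)$ queries. We give a randomized algorithm that makes $O(h(G)\log^4 n)$ expected queries on every graph, which determines the randomized value of the game up to a polylogarithmic factor.

As our second contribution, we determine the deterministic value on $G(n,p)$ up to a constant factor, for all $p$ with $np$ above a constant. This closes a polynomial gap left by Alon and Tuza (1995). For $p=n^{-\delta}$ with fixed $0<\delta<1$, the answer is $\Theta(n\log^2 n/\log\log n)$, whereas the previous upper bounds were as large as $n^{3/2}$. We also show that $O(q+n\log n)$ deterministic queries suffice when $q$ pairs are forbidden. This is optimal and answers a question recorded by Kuszmaul and Narayanan (FOCS 2021).

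## 1 Introduction

The acyclic orientation game was studied by Aigner, Triesch and Tuza [1] and has roots in work of Manber and Tompa [18]. Distinct keys sit on the vertices of a known graph $G$. A query compares the two ends of an edge, and the game ends when the outcome of every permitted comparison is known. On the complete graph this is ordinary sorting. On a bipartite graph, an adversary can force every edge to be queried. Pikhurko [19] proved that $(1/4+o(1))n^2$ queries always suffice, and that the value of the game is NP-hard to approximate within some constant factor.

The value has remained unknown even for two basic families.

- **Random graphs.** Alon and Tuza [2] proved that the value on $G(n,p)$ is $\Theta(n\log n)$ for fixed $p$, and $O(n\log^3 n/p)$ in general. At $p=n^{-1/2}$ the latter is no better than querying all of the roughly $n^{3/2}$ edges. The later algorithms of Banerjee and Richards [3] and Manas [17] also stop at about $n^{3/2}$.
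- **Graphs with $q$ missing edges.** Banerjee and Richards [3] gave an $O((q+n)\log n)$ algorithm. The best lower bound is $\Omega(q+n\log n)$, by Biswas, Jayapaul and Raman [5]. Kuszmaul and Narayanan [13] list the gap as open.

*The role of the Hamiltonian promise.* Much more is known when the orientation is promised to contain a directed Hamiltonian path. This is the generalized sorting problem of Huang, Kannan and Khanna [11], who solved it with $\widetilde O(n^{3/2})$ queries. In 2026 the bound fell to $\widetilde O(n^{4/3})$ (Behnezhad and Ferrante [4]), to $O(n\log^4 n)$ (Khanna, Putterman and Song [12]), and to $O(n\log n)$ (Daliri and Mackey [7]). The last two algorithms predict all directions and then correct the predictions by the method of Lu, Ren, Sun and Zhang [15]. The correction step depends on the Hamiltonian path, so these bounds do not apply to the game.

*Choosing a benchmark.* Our starting point is the work of Goswami and Jacob [9] on complete bipartite graphs. Their one-inversion instance has $O(n)$ essential edges and is still quadratically hard, because it is one flip away from an instance in which every edge is essential. They therefore measure an algorithm against a neighborhood of the input. They show that a search for inversions can be charged to lower bounds of disjoint subinstances, so that single flips are essentially the only source of hardness.

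The game concerns arbitrary graphs and the worst orientation of each, a question that [9] does not address. Taking the neighborhood to be all acyclic orientations of $G$, we ask:

> *Do single flips account for the value of the acyclic orientation game on every graph?*

## 2 Our Results and Technical Overview

Write $c(G)$ for the deterministic value of the game and $R(G)$ for its zero-error randomized value. We count only queries and make no claim about running time.

### 2.1 Arbitrary Graphs

For randomized algorithms the answer is yes, up to a polylogarithmic factor.

**Theorem 1.** *Every graph $G$ on $n\ge2$ vertices satisfies $h(G)\le R(G)=O(h(G)\log^4 n)$.*

Thus one algorithm is universally optimal, in the sense of Haeupler et al. [10], within a factor $O(\log^4 n)$. A factor $\log n$ between $h$ and $R$ is unavoidable, since $h(K_n)=n-1$. We do not know whether Theorem 1 holds with $c(G)$ in place of $R(G)$.

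A natural plan is to insert the vertices one at a time, guess the position of each, and query the edges that would be essential if the guess were right. This plan has two difficulties.

First, the order of insertion matters. Join an independent set of $n/2$ vertices completely to a clique of $n/2$ larger keys. This graph has $h=O(n)$. Inserting the clique from the top down, after the independent set, costs $n^2/4$ queries. A random order repairs this when the guesses are right.

Second, a wrongly guessed vertex may be expensive to test, and its cost cannot be charged to the true orientation. We handle this in three steps. We run the predictor of [7] on a blow-up of the graph, which makes it exactly right on most vertices of any prescribed set. We insert random samples of doubling density, and postpone any vertex whose test would exceed a halving budget. Finally, a sampling argument in the style of Clarkson [6] shows that postponing many correctly guessed vertices would exhibit more than $h$ essential edges.

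### 2.2 Random Graphs and Dense Graphs

For the two families in the introduction we obtain deterministic algorithms that are optimal up to constant factors.

**Theorem 2.** *There is a constant $d_0$ such that the following holds. Let $d=np\ge d_0$ and $G\sim G(n,p)$. With probability $1-o(1)$, both $c(G)$ and $R(G)$ are*
$$\Theta\left(\min\left\{nd,\ n\ln d\cdot\Big(1+\frac{\ln(1/p)}{\ln\ln d}\Big)\right\}\right).$$

For fixed $p$ this recovers the result of Alon and Tuza. For $p=n^{-\delta}$ it shows that their $\Theta(n\log n)$ bound does not persist: single flips force an additional factor of $\log n/\log\log n$. In the game, the order may depend on the graph. If instead the order is fixed first and its Hamiltonian path is planted, $O(n\log(np))$ queries suffice [13].

**Theorem 3.** *If $G$ misses at most $q$ edges, then $c(G)\le 8q+4n\log_2(n+1)$. For every $q\le\binom n2$, some such graph has $R(G)=\Omega(q+n\log n)$.*

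Both upper bounds refine the predecessor search of [9], which locates a new vertex by one binary search in each chain of the known poset. Following Faigle and Turán [8], we use the poset search of Linial and Saks [14] instead. Its cost is the logarithm of the number of antichains among the neighbors of the new vertex. The main work for Theorem 2 is to bound this number for all orders simultaneously.

**Organization.** Section 3 fixes definitions. Section 4 proves Theorem 1. Section 5 proves Theorems 3 and 2 and does not use the predictor.

## 3 Problem Definitions

**Definition 4 (Acyclic orientation game).** *Input:* a simple graph $G=(V,E)$ and an oracle that returns the direction of a queried edge in a hidden acyclic orientation. *Output:* the direction of every edge.

The value $c(G)$ is the least worst-case number of queries of a deterministic algorithm. The value $R(G)$ is the least worst-case expected number of queries of a randomized algorithm that is always correct.

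This is the query model called DAG sorting in [9]. Every acyclic orientation is induced by a linear order of $V$, and we fix such an order when convenient.

**Definition 5 (Essential edge).** An arc $u\to v$ of an acyclic digraph is *essential* if there is no other directed path from $u$ to $v$. Let $h(G)$ be the maximum number of essential arcs over all acyclic orientations of $G$.

For every arc $u\to v$, a longest directed path from $u$ to $v$ consists of essential arcs. In particular, every non-isolated vertex meets an essential arc.

An *ideal* of a poset is a downward closed set. Taking maximal elements gives a bijection between ideals and antichains, where we count the empty antichain. We write w.h.p. for probability $1-o(1)$ as $n\to\infty$.

## 4 Results on Arbitrary Graphs

### 4.1 Lower Bounds

The next two lemmas are the counterparts of the verification and decomposition bounds in [9]. The first is also classical in the study of the game.

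**Lemma 6 (One-flip bound).** $R(G)\ge h(G)$.

*Proof.* Reversing an essential arc $u\to v$ creates no cycle, since a cycle would contain another path from $u$ to $v$. An algorithm that does not query this edge cannot distinguish the two orientations. Hence an always-correct algorithm queries every essential edge. ∎

**Lemma 7 (Decomposition).** *If $U_1,\dots,U_k\subseteq V$ are disjoint, then $\sum_i h(G[U_i])\le h(G)$.*

*Proof.* List $U_1$, then $U_2$, and so on, each in an order attaining $h(G[U_i])$. List the remaining vertices last. A directed path with both ends in $U_i$ stays in $U_i$, so arcs essential in $G[U_i]$ are essential in $G$. ∎

### 4.2 Predictions That Are Exact on Most Vertices

We use the prediction step of Daliri and Mackey, which refines that of Khanna, Putterman and Song [12]. Only the final correction step of their algorithm uses a Hamiltonian path.

**Theorem 8 ([7], procedure Predict).** *There are a constant $C_0$ and a randomized procedure with the following property. Given any graph on $M\ge2$ vertices, oriented by a hidden linear order, it outputs a direction for every edge. The expected number of queries and the expected number of wrong directions are each at most $C_0M\ln M$.*

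This many errors could spoil every vertex. Duplicating vertices fixes the problem, because edges multiply faster than vertices.

**Lemma 9 (Amplification).** *Let $A,U\subseteq V$ be disjoint, with $b=|U|\ge1$ and $|A|+b\le N\le n$. With $O(N\log^2 n)$ expected queries, one can predict all edges between $A$ and $U$ with at most $b/4$ errors in expectation.*

*Proof.* Let $s=\lceil C_1\ln n\rceil$ for a large constant $C_1$, and let $k=\lceil N/b\rceil$. Make $s$ copies of each vertex of $A$ and $sk$ copies of each vertex of $U$. Replace each edge between $A$ and $U$ by all $s^2k$ edges between the copies of its ends. The new graph has $M\le 3sN$ vertices.

Order the new graph by replacing each vertex in the hidden order with its copies. A query to the new graph is then answered by one query to $G$. Running Theorem 8 costs $O(N\log^2n)$ expected queries.

Give each original edge the predicted direction of a uniformly random copy. The expected number of errors is at most
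$$\frac{C_0M\ln M}{s^2k}\le \frac{3C_0\ln(3sN)}{s}\,b\le \frac b4$$
when $C_1$ is large enough. ∎

### 4.3 The Algorithm and Its Guarantee

#### 4.3.1 Description of the merge

Let $A$ and $B$ be disjoint, and suppose that all edges inside $A$ and all edges inside $B$ are known. We want to learn the edges between them. Put $N=|A|+|B|$ and $H=h(G[A\cup B])$. Computing $H$ requires no queries. If $H=0$ there is nothing to do, so assume $H\ge1$.

The algorithm maintains a set $T\subseteq B$ of vertices whose edges to $A$ are all known. Suppose that we have predictions for the edges between $A$ and $B\setminus T$. Call $v\in B\setminus T$ *good* if all its predictions are right.

**Definition 10 (Test).** Let $D(v,T)$ be the orientation of $G[A\cup T\cup\{v\}]$ that uses the predictions on the edges between $v$ and $A$, and the known directions elsewhere. If $D(v,T)$ has a cycle, put $\kappa(v,T)=\infty$. Otherwise, let $\kappa(v,T)$ be the number of its essential arcs that join $v$ to $A$.

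To *test* $v$ is to query these $\kappa(v,T)$ edges. The vertex *passes* if no answer is an inversion, that is, if all answers agree with the predictions.

The number $\kappa(v,T)$ can be computed without queries.

**Lemma 11.** *A good vertex has $\kappa(v,T)\le H$. A vertex with $\kappa(v,T)<\infty$ passes its test if and only if it is good.*

*Proof.* If $v$ is good, then $D(v,T)$ is the true orientation of an induced subgraph of $G[A\cup B]$. So $v$ passes, and $\kappa(v,T)\le H$ by Lemma 7.

Conversely, if $v$ passes, every essential arc of $D(v,T)$ has its true direction. Every other arc of $D(v,T)$ is implied by a path of essential arcs, so it has its true direction too. ∎

**Algorithm 1: Merge$(A,B)$.** Start with $T=\emptyset$. While $T\ne B$, run the following *phase*.

1. Set $U=B\setminus T$, $b=|U|$, $J=\lceil\log_2b\rceil$ and $K=8(J+1)$.
2. Predict the edges between $A$ and $U$ by Lemma 9.
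3. For $j=0,\dots,J$, let $\rho_j=2^{j-J}$ and $\theta_j=KH/(\rho_jb)$, and run *level* $j$:
   - (a) *Postpone* every $v\in U$ with $\kappa(v,T)>\theta_j$ by removing it from $U$.
   - (b) Form a sample $S$ by taking each vertex of $U$ independently with probability $\rho_j$.
   - (c) Test every vertex of $S$ against the current $T$.
   - (d) Remove $S$ from $U$, and add to $T$ the vertices that passed.

By Lemma 11, the edges between $A$ and $T$ are always known correctly.

#### 4.3.2 Analysis

**Lemma 12 (Sampling).** *Condition on the history up to step (b) of level $j$. Let $\Gamma$ be the set of good vertices in $U$, and let $T'=T\cup(S\cap\Gamma)$. Then*
$$\mathbb E\sum_{v\in\Gamma\setminus S}\kappa(v,T')\le H/\rho_j .$$

*Proof.* For $v\in\Gamma$, let $Y_v=\kappa(v,T'\setminus\{v\})$. This variable is independent of the event $v\in S$.

If $v\in S\cap\Gamma$, then $Y_v$ counts the edges between $v$ and $A$ that are essential in the true orientation of $G[A\cup T']$. Different vertices $v$ count different edges. By Lemma 7, $\sum_{v\in S\cap\Gamma}Y_v\le H$.

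Taking expectations gives $\rho_j\sum_{v\in\Gamma}\mathbb E Y_v\le H$. The claim follows because $Y_v=\kappa(v,T')$ for $v\notin S$. ∎

**Lemma 13.** *Conditioned on the earlier phases, a phase makes $O((N+H)\log^2n)$ expected queries and leaves at most $b/2$ vertices in $B\setminus T$ in expectation.*

*Proof.* Step 2 costs $O(N\log^2n)$. The tests at level $j$ cost at most $\rho_jb\,\theta_j=KH$ in expectation. All levels together cost $(J+1)KH=O(H\log^2n)$.

Since $\rho_J=1$, every vertex of $U$ is eventually tested or postponed. A vertex that does not enter $T$ is therefore either not good, or good and postponed. By Lemma 9, at most $b/4$ vertices are not good in expectation.

No good vertex is postponed at level $0$, since $\theta_0\ge H$. By Lemma 12, the expected number of good vertices postponed at level $j+1$ is at most
$$\frac{H/\rho_j}{\theta_{j+1}}=\frac{2b}{K}.$$
Summing over the levels gives $2bJ/K\le b/4$. ∎

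#### 4.3.3 Putting everything together: Proof of Theorem 1

The lower bound is Lemma 6. For the upper bound, delete the isolated vertices. Every remaining vertex meets an essential arc, so now $n\le 2h(G)$.

By Lemma 13, the probability that a merge is unfinished after $i$ phases is at most $n2^{-i}$. A merge therefore has $O(\log n)$ phases in expectation and costs $O((N+H)\log^3n)$ expected queries.

Split $V$ into two halves, solve each recursively, and merge them. The merges at one depth of the recursion involve disjoint vertex sets. Their values of $N$ sum to at most $n$, and by Lemma 7 their values of $H$ sum to at most $h(G)$. There are $O(\log n)$ depths, so the total is $O((n+h(G))\log^4n)=O(h(G)\log^4n)$. ∎

## 5 Results on Dense and Random Graphs

### 5.1 Insertion by Counting Antichains

**Theorem 14 (Linial and Saks [14]).** *An unknown ideal of a known finite poset with $i$ ideals can be identified deterministically with at most $4\log_2i$ membership queries.*

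**Lemma 15 (Insertion).** *Fix an enumeration $v_1,\dots,v_n$ of $V$. Let $P_i$ be the reachability order of the hidden orientation of $G[\{v_1,\dots,v_{i-1}\}]$. Let $\alpha_i$ be the number of antichains of $P_i$ that consist of neighbors of $v_i$. There is a deterministic algorithm that makes at most $4\sum_i\log_2\alpha_i$ queries.*

*Proof.* Insert the vertices in the given enumeration. When $v_i$ is inserted, $P_i$ is known. Restrict $P_i$ to the neighbors of $v_i$. The resulting poset has $\alpha_i$ ideals. By acyclicity, the in-neighbors of $v_i$ form one of them, and a membership query is an edge query. Apply Theorem 14. ∎

### 5.2 Proof of Theorem 3

Let $\bar d(v)$ be the number of other vertices not adjacent to $v$. Enumerate the vertices by nondecreasing $\bar d$.

An antichain of $P_i$ is an independent set of $G$. A nonempty one is specified by one of its vertices $x$ and a set of non-neighbors of $x$. Since $\bar d(x)\le\bar d(v_i)$, we get $\alpha_i\le(n+1)2^{\bar d(v_i)}$. As $\sum_v\bar d(v)\le2q$, Lemma 15 gives the upper bound.

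For the lower bound, which is known [5], the complete graph requires $\log_2n!$ queries. Next, let $a=\min\{\lfloor\sqrt q\rfloor,\lfloor n/2\rfloor\}$, and delete from $K_n$ the edges inside two disjoint sets of size $a$. At most $q$ edges are deleted, and the graph has an induced $K_{a,a}$. Lemmas 6 and 7 give $R(G)\ge a^2=\Omega(q)$. ∎

### 5.3 Upper Bound for Theorem 2

Throughout the rest of the paper, let
$$\lambda=\ln d,\qquad t=1+\frac{\ln(1/p)}{\ln\lambda}.$$
Take $d_0$ large enough that $\lambda\ge36$. Note that $\ln n=\lambda+\ln(1/p)\le\lambda t$. W.h.p. $c(G)\le|E|\le nd$, so it suffices to prove $c(G)=O(n\lambda t)$.

Set
$$g=\lceil\lambda\rceil,\qquad u=\lceil8/p\rceil,\qquad m=2gu,\qquad r=\lceil\log_g(2m)\rceil,\qquad L=(2r+5)m.$$
Then $pm\le18g$, so $2m\le g^2/p$ and $r\le3t$. Consequently $pL=O(\lambda t)$.

#### 5.3.1 An expansion property

**Definition 16.** A graph is *spreading* if the following holds for all pairwise disjoint vertex sets $X_1,\dots,X_g,Y$ with $|X_j|=u$ and $|Y|=2m$: some $X_j$ has at least $m$ neighbors in $Y$.

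Induced subgraphs of a spreading graph are spreading. Since $gu=m/2$, a spreading graph also satisfies:

$(\ast)$ Any two disjoint vertex sets of sizes at least $m/2$ and at least $2m$ are joined by an edge.

**Lemma 17.** *$G(n,p)$ is spreading with probability at least $1-1/n$.*

*Proof.* A violation gives sets $X_1,\dots,X_g,Y$, together with subsets $Y_j\subseteq Y$ of size $m$, such that no edge joins $X_j$ to $Y_j$ for any $j$. Since $n/u\le d$ and $\ln(ed)\le2g$, the number of choices for all these sets is at most
$$(ed)^{gu+2m}\,2^{2mg}\le e^{7gm}.$$
Each choice forbids $gum$ distinct edges, which has probability at most $e^{-pgum}\le e^{-8gm}$. Finally, $gm\ge g+u\ge\ln n$. ∎

#### 5.3.2 Antichains in a spreading graph

In this subsection, fix a spreading graph with at most $n$ vertices, oriented by an arbitrary linear order.

**Lemma 18.** *Let $Z,B_1,\dots,B_r$ be vertex sets with $|Z|=m$ and $|B_i|=2m$, each lying entirely before the next. Then some $z\in Z$ reaches all but fewer than $2m$ of the vertices that come after $B_r$.*

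*Proof.* We construct sets $R_0=Z$ and $R_i\subseteq B_i$, all of size $m$. Each vertex of $R_i$ is labeled with a vertex of $Z$ that reaches it. The vertices of $R_0$ label themselves. Let $\sigma_i$ be the number of distinct labels in $R_i$.

Sort $R_i$ by label and cut the list into $2g$ parts of size $u$. Summed over the parts, the numbers of distinct labels total at most $\sigma_i+2g$. So each of the $g$ parts with the fewest labels has at most $\sigma_i/g+2$ labels.

By the spreading property, one of these $g$ parts has $m$ neighbors in $B_{i+1}$. Let $R_{i+1}$ consist of these $m$ vertices, each inheriting the label of a neighbor in that part. Then $\sigma_{i+1}\le\sigma_i/g+2$, and hence
$$\sigma_r\le mg^{-r}+\frac{2g}{g-1}<3.$$

Some $z\in Z$ therefore reaches at least $m/2$ vertices of $B_r$. By $(\ast)$, fewer than $2m$ later vertices have no neighbor among them. ∎

**Lemma 19.** *Split the order into a prefix $S^-$ and a suffix $S^+$. There are sets $X^-\subseteq S^-$ and $X^+\subseteq S^+$, each of size at most $L$, such that every vertex of $S^-\setminus X^-$ reaches every vertex of $S^+\setminus X^+$.*

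*Proof.* If one side has at most $L$ vertices, take all of it as its exceptional set, and the claim is vacuous.

Otherwise, let $F^+$ be the first $3m$ vertices of $S^+$, and let $B_1,\dots,B_r$ be the next $r$ blocks of $2m$ vertices. By Lemma 18, every $m$-subset of $F^+$ contains a vertex that reaches all but fewer than $2m$ of the vertices after $B_r$. So at least $2m$ vertices of $F^+$ have this property. Each of them reaches all but at most $3m+2rm+2m=L$ vertices of $S^+$.

Reversing the order shows that at least $2m$ vertices of $S^-$ are each reached by all but at most $L$ vertices of $S^-$.

By $(\ast)$, some edge joins a vertex $z^-$ of the second kind to a vertex $z^+$ of the first kind. It is directed from $z^-$ to $z^+$. Let $X^-$ be the vertices of $S^-$ that do not reach $z^-$, and let $X^+$ be the vertices of $S^+$ not reached by $z^+$. ∎

**Lemma 20.** *The antichains $I$ of the reachability order satisfy*
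$$\sum_Ip^{|I|}\le\Lambda:=(n+1)e^{p(2L+1)},$$
*and $\ln\Lambda=O(\lambda t)$.*

*Proof.* Let the order be $x_1,\dots,x_k$. For $0\le i\le k$, apply Lemma 19 to the split after the first $i$ vertices, obtaining $S_i^\pm$ and $X_i^\pm$. For each $i$, an antichain $I$ satisfies
$$I\cap S_i^-\subseteq X_i^-\qquad\text{or}\qquad I\cap S_i^+\subseteq X_i^+ .$$

The first inclusion holds for $i=0$. Take the largest $i$ for which it holds. If $i=k$, then $I\subseteq X_k^-$. Otherwise the second inclusion holds for $i+1$, so $I\subseteq X_i^-\cup\{x_{i+1}\}\cup X_{i+1}^+$.

Thus every antichain lies in one of at most $n+1$ fixed sets, each of size at most $2L+1$. The sum is at most $(n+1)(1+p)^{2L+1}\le\Lambda$. The bound on $\ln\Lambda$ follows from $pL=O(\lambda t)$ and $\ln n\le\lambda t$. ∎

#### 5.3.3 All orders at once

Fix an enumeration $v_1,\dots,v_n$ and a linear order $\pi$, both independent of $G$. Let $G_i=G[\{v_1,\dots,v_{i-1}\}]$, and let $\alpha_i(\pi)$ be the count in Lemma 15 for the orientation induced by $\pi$. Define $\beta_i(\pi)=\alpha_i(\pi)$ if $G_i$ is spreading, and $\beta_i(\pi)=0$ otherwise.

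The graph $G_i$ determines $P_i$ and $\beta_1(\pi),\dots,\beta_{i-1}(\pi)$. Given $G_i$, an antichain $I$ lies in the neighborhood of $v_i$ with probability $p^{|I|}$. By Lemma 20, $\mathbb E[\beta_i(\pi)\mid G_i]\le\Lambda$. Therefore
$$\mathbb E\prod_i\beta_i(\pi)\le\Lambda^n .$$

Apply Markov's inequality and take a union bound over the $n!$ orders. With probability at least $1-1/n$, every $\pi$ satisfies $\prod_i\beta_i(\pi)\le n\cdot n!\,\Lambda^n$.

By Lemma 17, with probability at least $1-1/n$ the graph $G$ is spreading, in which case $\beta_i(\pi)=\alpha_i(\pi)$ for all $i$ and $\pi$. On both events, Lemma 15 gives
$$c(G)\le4\log_2(n\cdot n!\,\Lambda^n)=O(n\log n+n\lambda t)=O(n\lambda t).\qquad∎$$

### 5.4 Lower Bound for Theorem 2

We show that w.h.p. $R(G)=\Omega(\min\{nd,n\lambda t\})$. Information theory handles bounded $t$, and single flips handle the rest.

**Lemma 21.** *W.h.p. $R(G)=\Omega(n\lambda)$.*

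*Proof.* Let $d_i$ be the number of neighbors of $v_i$ among $v_1,\dots,v_{i-1}$. Every acyclic orientation of $G_i$ extends to $v_i$ in at least $d_i+1$ ways: insert $v_i$ into a topological order, in any gap determined by its neighbors. So $G$ has at least $\prod_i(d_i+1)$ acyclic orientations, and the entropy bound gives $R(G)\ge\sum_i\log_2(d_i+1)$.

The variables $d_i$ are independent. For $i\ge n/2+1$, Chebyshev's inequality gives $d_i\ge d/4$ with probability at least $1/2$. Hence w.h.p. at least $n/8$ of them are this large. ∎

If $\ln(1/p)<8\ln\lambda$, then $t<9$ and Lemma 21 suffices. Assume from now on that $\ln(1/p)\ge8\ln\lambda$. Then $\ln n\le p^{-1/8}+\ln(1/p)$, so $p\to0$.

We use a theorem of Łuczak [16]: if $d$ exceeds a sufficiently large constant and $p\to0$, then w.h.p. $G$ has a proper coloring with $\chi=\lceil d/\lambda\rceil$ colors. Orienting a graph along a coloring is a standard way to produce essential edges. We use a random ordering of the colors and count only edges between nearby classes. Let
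$$\tau=\left\lfloor\min\left\{\frac{\ln(1/p)}{4\ln\lambda},\ \frac\chi2\right\}\right\rfloor .$$
Then $\tau\ge2$ and $\lambda\tau=\Omega(\min\{d,\lambda t\})$. By Lemma 6, the next lemma completes the proof of Theorem 2.

**Lemma 22.** *W.h.p. $h(G)=\Omega(n\lambda\tau)$.*

*Proof.* Fix a proper $\chi$-coloring, in which some classes may be empty. Assign the heights $1,\dots,\chi$ to the colors by a uniformly random bijection, and direct every edge toward its higher end. Call an edge *short* if the heights of its ends differ by at most $\tau$.

There are $\sum_{i=1}^\tau(\chi-i)\ge\tau\chi/2$ pairs of heights at distance at most $\tau$. So each edge is short with probability at least $\tau/\chi$. W.h.p. $|E|\ge nd/3$, and $\chi\le2d/\lambda$. The expected number of short edges, over the choice of heights, is then at least $n\lambda\tau/6$.

A short edge that is not essential gives a sequence $(x_0,\dots,x_j)$, with $2\le j\le\tau$, that has two properties:

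1. It forms a cycle in $G$.
2. Its heights strictly increase, and the last exceeds the first by at most $\tau$.

Let $N_j$ be the number of sequences with the first property. Then $\mathbb E N_j\le(np)^{j+1}=d^{j+1}$.

A given sequence can have the second property only if its colors are distinct. In that case it does so with probability at most
$$\frac{\chi\binom\tau j}{\chi(\chi-1)\cdots(\chi-j)}\le\binom\tau j\Big(\frac2\chi\Big)^j .$$
So the expected number of short edges that are not essential, over the choice of heights, is at most
$$W=\sum_{j=2}^{\tau}N_j\binom\tau j\Big(\frac2\chi\Big)^j .$$

The variable $W$ depends only on $G$, not on the coloring. Its expectation over $G$ satisfies
$$\mathbb EW\le d\,(1+2d/\chi)^\tau\le d\,(1+2\lambda)^\tau\le d\lambda^{2\tau}\le dp^{-1/2}.$$
By Markov's inequality, with probability at least $1-p^{1/4}$ we have $W\le dp^{-3/4}=np^{1/4}=o(n)$.

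Hence w.h.p. some assignment of heights gives at least $n\lambda\tau/6-o(n)$ essential edges. ∎

## References

[1] M. Aigner, E. Triesch, Zs. Tuza. Searching for acyclic orientations of graphs. *Discrete Mathematics* 144, 1995.

[2] N. Alon, Zs. Tuza. The acyclic orientation game on random graphs. *Random Structures & Algorithms* 6, 1995.

[3] I. Banerjee, D. Richards. Sorting under forbidden comparisons. SWAT 2016. See also arXiv:1508.03698.

[4] S. Behnezhad, S. Ferrante. Generalized sorting via four-cycles. arXiv:2611.06745, 2026.

[5] A. Biswas, V. Jayapaul, V. Raman. Improved bounds for poset sorting in the forbidden-comparison regime. CALDAM 2017.

[6] K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. *Journal of the ACM* 42, 1995.

[7] M. Daliri, L. Mackey. Optimal generalized sorting. arXiv:2612.06291, 2026.

[8] U. Faigle, Gy. Turán. Sorting and recognition problems for ordered sets. *SIAM Journal on Computing* 17, 1988.

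[9] M. Goswami, R. Jacob. On instance-optimal algorithms for a generalization of nuts and bolts and generalized sorting. APPROX 2024. arXiv:2211.04601.

[10] B. Haeupler, R. Hladík, V. Rozhoň, R. E. Tarjan, J. Tětek. Universal optimality of Dijkstra via beyond-worst-case heaps. FOCS 2024.

[11] Z. Huang, S. Kannan, S. Khanna. Algorithms for the generalized sorting problem. FOCS 2011.

[12] Khanna, Putterman, Song. Work on near-optimal generalized sorting, 2026, as described in [7].

[13] W. Kuszmaul, S. Narayanan. Stochastic and worst-case generalized sorting revisited. FOCS 2021. arXiv:2111.07222.

[14] N. Linial, M. Saks. Searching ordered structures. *Journal of Algorithms* 6, 1985; and Every poset has a central element. *Journal of Combinatorial Theory A* 40, 1985.

[15] P. Lu, X. Ren, E. Sun, Y. Zhang. Generalized sorting with predictions. SOSA 2021. arXiv:2011.00172.

[16] T. Łuczak. The chromatic number of random graphs. *Combinatorica* 11, 1991.

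[17] A. Manas. Sorting with constraints. arXiv:2509.02616, 2025.

[18] U. Manber, M. Tompa. The effect of number of Hamiltonian paths on the complexity of a vertex-coloring problem. *SIAM Journal on Computing* 13, 1984.

[19] O. Pikhurko. Finding an unknown acyclic orientation of a given graph. *Combinatorics, Probability and Computing* 19, 2010.
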